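# Triangles of necks: a short construction of minimal surfaces of finite total curvature and any genus in $\mathbb H^2\times\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Martín, Mazzeo and Rodríguez that $\mathbb H^2\times\mathbb R$ contains properly embedded minimal surfaces of finite total curvature with any genus $g$ and any number $k\ge k_0(g)$ of vertical planar ends. We superpose copies of one horizontal catenoid along one vertical plane. Each handle comes from three necks forming a nearly equilateral triangle. The proof gives $k_0=2g+1$, and a small variation gives $k_0=10$ for every genus.

## 1. Introduction

A *vertical plane* in $\mathbb H^2\times\mathbb R$ is the product of a geodesic with $\mathbb R$. We consider minimal surfaces of finite total curvature, of genus $g$, with $k$ ends asymptotic to vertical planes.

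Morabito–Rodríguez [MR] and Pyo [P] constructed embedded examples with $g=0$ and any $k\geq2$. Those with $k=2$ are the *horizontal catenoids*. The main theorem of Martín, Mazzeo and Rodríguez [MMR] states that properly embedded examples exist for every $g$ and all $k\ge k_0(g)$, with $k_0(g)$ unspecified. Castro-Infantes and Manzano [CM] later constructed Alexandrov-embedded examples with $g=1$ and $k\ge3$. To my knowledge, [MMR] is the only construction for $g\ge2$; see the overview in [CR, §2].

**Theorem 1.** *For all $g\ge0$ and $k\ge 2g+1$ there is a connected, properly embedded minimal surface in $\mathbb H^2\times\mathbb R$ with genus $g$, with $k$ ends, and with total curvature $-4\pi(g+k-1)$. Each end is a normal graph over the complement of a compact set in a vertical plane, and the graph function decays exponentially with all its derivatives.*

Like [MMR], we glue horizontal catenoids. The proof is simpler in three ways.

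* One nodal domain lemma determines all bounded Jacobi fields of a catenoid. This replaces the continuity arguments along the family of catenoids, the degeneration to the Scherk surface, and the spectral and scattering theory.
* The perturbation uses unweighted Hölder spaces and one compactness argument, with no parametrices.
* The configuration is an explicit finite subset of the Euclidean plane, rather than a network of geodesics.

We add one step, the balancing of a vertical force for each handle, which follows from Green's formula and a sign change. Placing necks at different heights also avoids a gap: the networks with cycles required in the arXiv version of [MMR] do not exist (see the Appendix). No result of [MMR] is used here.

The explicit bound in Theorem 1 is new. So is the following by-product.

**Theorem 2.** *The conclusion of Theorem 1 also holds if $k\ge4+2\bar g$, where $\bar g\in\{0,1,2,3\}$ is the remainder of $g$ modulo $4$. In particular, one can take $k_0=10$ for every genus.*

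Thus the number of ends need not grow with the genus, contrary to a suggestion in [MMR]. Kloeckner and Mazzeo [KM] raised the possibility that three ends always suffice, which we do not prove.

Solving modulo a kernel and then balancing is a standard method, going back in this subject to Kapouleas [K]. Our configurations are inspired by Traizet's forces between necks [T] and by the networks of signed bumps in [AMPW]. The idea of combining reflections, Killing fields and nodal domains comes from [MMR].

Besides the description of the catenoid in §2, we use only standard elliptic theory [GT] and the Poincaré–Miranda theorem. The latter says that a continuous map $[-\Lambda,\Lambda]^d\to\mathbb R^d$ has a zero if, for each $i$, its $i$-th component has opposite signs on the two faces $\lambda_i=\pm\Lambda$.

## 2. The catenoid and its ends

For a surface with unit normal $N$ and shape operator $S$, the mean curvature $H$ is normalized so that its linearization is the Jacobi operator
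$$L=\Delta+q,\qquad q=|S|^2+\operatorname{Ric}(N,N).$$
Solutions of $L\phi=0$ are *Jacobi fields*. Fix a Hölder exponent $\alpha\in(0,1)$.

### Graphs over a vertical plane

In Fermi coordinates about a vertical plane $P=\{y=0\}$, the metric is
$$\cosh^2 y\,ds^2+dt^2+dy^2,$$
where $t$ is the height. Write $x=(s,t)$ and $r=|x|$. The plane $P$ is Euclidean, and the maps $(x,y)\mapsto(x+p,\pm y)$ are ambient isometries.

The mean curvature of a graph $y=w(x)$, oriented by increasing $y$, is odd in $w$ and has linearization $\Delta-1$ at $0$. It is therefore a quasilinear expression
$$\mathcal H(w)=\Delta w-w+\mathcal C(w,\nabla w,\nabla^2w),\tag{1}$$
where $\mathcal C$ is smooth and vanishes to third order at $0$.

**Lemma 3.** *Outside a disc in $\mathbb R^2$, the following hold.*

(a) *If the coefficients of a linear second order operator $\mathcal L$ are uniformly close enough to those of $\Delta-1$, then every bounded solution of $\mathcal Lw=0$ is $O(e^{-0.9r})$.*

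(b) *If $\mathcal H(w)=0$ and $\|w\|_{C^{2,\alpha}}$ is small enough, then $w$ and all its derivatives are $O(e^{-0.9r})$.*

*Proof.* (a) The zeroth order coefficient is negative, and $\mathcal Le^{\pm0.9r}<0$ for large $r$. The maximum principle gives $|w|\le Ce^{-0.9r}+\varepsilon e^{0.9r}$, with $C$ independent of $\varepsilon>0$. Let $\varepsilon\to0$.

(b) By (1), the equation can be written as $\mathcal Lw=0$, where the coefficients of $\mathcal L-(\Delta-1)$ are quadratically small in $(w,\nabla w,\nabla^2w)$. So (a) applies. Interior regularity bounds all derivatives of these coefficients, and the Schauder estimates give
$$|\nabla^jw(x)|\le C_j\sup_{B_1(x)}|w|.\tag{2}$$
This proves the decay of the derivatives. ∎

### The catenoid

Fix one horizontal catenoid $K$. We use the following description, written in Klein coordinates $(a,b)$ on $\mathbb H^2$, in which geodesics are straight.

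* **(K1)** $K$ is a properly embedded minimal annulus, invariant under the reflections in the three *mirrors* $\{a=0\}$, $\{b=0\}$ and $\{t=0\}$.
* **(K2)** $K\cap\{t>0\}$ is a vertical graph over a domain $\{|a|<a_0,\ |b|<h(a)\}$, where $h$ is positive, even and convex. The boundary values are $0$ on the curves $b=\pm h(a)$ and $+\infty$ on the geodesics $a=\pm a_0$.
* **(K3)** Outside a compact annulus, $K$ consists of two normal graphs over exterior domains in $P=\{a=-a_0\}$ and $P'=\{a=a_0\}$. The graph functions tend to $0$ at infinity together with their derivatives.

Properties (K1) and (K2) come from [MR] and [P]; see also [R, §2.5]. The convexity of $h$ expresses that the two boundary curves are concave with respect to the domain. Property (K3) is the description of vertical planar ends in [HNST], together with elliptic regularity; see also [CR, §2].

Choose the Fermi coordinates about $P$ so that $K\subset\{y>0\}$ and $s$ has the sign of $b$. The end asymptotic to $P$ is then
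$$y=v(x)>0,\qquad r\ge R,$$
for some $R\geq1$, where $v$ is even in $s$ and in $t$. The other end is its mirror image. We call the remaining compact annulus the *core*.

Let $N$ be the normal of $K$ that points upward on $\{t>0\}$. It is invariant under the three reflections and points toward increasing $y$ on the end.

Let $G(r)>0$ be the fundamental solution of $1-\Delta$ on $\mathbb R^2$. At infinity $G\sim(8\pi r)^{-1/2}e^{-r}$, and its derivatives are $O(G)$. Extend $v$ smoothly to $\mathbb R^2$, keeping it even in $s$ and $t$, and put $m=(1-\Delta)v$. By (1) and Lemma 3, $m$ and its derivatives are $O(e^{-2.7r})$. For unit vectors $\theta$ define
$$A(\theta)=\int_{\mathbb R^2}e^{\theta\cdot z}m(z)\,dz .$$
This function is even in each component of $\theta$.

**Lemma 4.** *We have $A>0$, and $v$ and all its derivatives are $O(G)$. If $|p|\to\infty$ and $p/|p|\to\theta$, then*
$$\frac{v(x+p)}{G(|p|)}\longrightarrow A(\theta)e^{-\theta\cdot x}\quad\text{in }C^\infty_{\rm loc}.\tag{3}$$

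*Proof.* Since $v$ decays, $v(p)=\int G(|p-z|)m(z)\,dz$. The disc $|z-p|<1$ contributes $O(e^{-2.7|p|})$. Outside this disc, $G(|p-z|)/G(|p|)$ is at most $C(1+|z|)e^{|z|}$, and it tends pointwise to $e^{\theta\cdot z}$. Dominated convergence gives $v(p)/G(|p|)\to A(\theta)$. Together with (2), this gives the bounds and (3).

To prove positivity, write $\mathcal H(v)=0$ as $\mathcal Lv=0$, as in Lemma 3. The coefficients of $\mathcal L-(\Delta-1)$ are $O(e^{-1.8r})$, so for large $r$
$$\mathcal L(G+e^{-2r})=(3-2/r)e^{-2r}+O(e^{-2.8r})>0 .$$
Since $v>0$, the maximum principle gives $v\ge c\,(G+e^{-2r})$ outside a large disc, for some $c>0$. Hence $A\ge c$. ∎

## 3. Bounded Jacobi fields on the catenoid

A *nodal domain* of $\phi$ is a component of $\{\phi\neq0\}$.

**Lemma 5.** *Let $\phi,\psi$ be Jacobi fields on $K$, and let $D$ be a nodal domain of $\phi$. Suppose that $\phi\to0$ at infinity in $D$ and that $\psi$ has no zero in $D$. Then $\phi$ is a constant multiple of $\psi$ on $K$.*

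*Proof.* We may assume $\phi>0$ on $D$. For a regular value $\varepsilon>0$, the set $D_\varepsilon=D\cap\{\phi\ge\varepsilon\}$ is compact. The function $f=\phi-\varepsilon$ vanishes on its boundary and satisfies $Lf=-\varepsilon q$. Integrating by parts and using $L\psi=0$, we get
$$\int_{D_\varepsilon}\psi^2|\nabla(f/\psi)|^2=-\int_{D_\varepsilon}fLf\le\varepsilon\int_Kq^+|\phi| .$$
The last integral is finite because $q\to-1$ at infinity. Letting $\varepsilon\to0$ shows that $\phi/\psi$ is constant on $D$. Unique continuation finishes the proof. ∎

Let $\eta=\operatorname{dist}(P,P')$. The hyperbolic translations along the two Klein axes are generated by
$$\begin{aligned}
X_a&=(1-a^2)\partial_a-ab\,\partial_b=\cosh s\,\partial_y-\tanh y\sinh s\,\partial_s,\\
X_b&=(1-b^2)\partial_b-ab\,\partial_a=\cosh\tfrac\eta2\,\partial_s+\sinh\tfrac\eta2\,(\sinh s\,\partial_y-\tanh y\cosh s\,\partial_s).
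\end{aligned}$$
Consider the Jacobi fields
$$\psi_a=-\langle N,X_a\rangle,\qquad\psi_b=\langle N,X_b\rangle,\qquad\psi_t=\langle N,\partial_t\rangle .$$
For $\xi\in\{a,b,t\}$, the field $\psi_\xi$ is odd in $\xi$ and even in the other two coordinates.

On the end over $P$ we have $\langle N,\cdot\rangle=\beta\,(dy-dv)$, where $\beta-1$ and its derivatives are $O(e^{-2r})$. On that end, therefore,
$$\psi_a=-\cosh s+o(1),\qquad\psi_b=\sinh\tfrac\eta2\,\sinh s+o(1),\qquad\psi_t=-\beta\,\partial_tv.\tag{4}$$
In particular, $\psi_a$ and $\psi_b$ are unbounded, while $\psi_t$ decays exponentially.

**Proposition 6.** *Every bounded Jacobi field on $K$ is a multiple of $\psi_t$.*

*Proof. Step 1: $\psi_\xi>0$ on $\{\xi>0\}$ for each $\xi$.* For $\xi=t$ this is (K2), so let $\xi$ be $a$ or $b$.

Along the curve $\{t=0,\ b=h(a)\}$, the form $\langle N,\cdot\rangle$ is a positive multiple of $db-h'\,da$. There $\psi_a$ and $\psi_b$ are positive multiples of
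$$ah+(1-a^2)h'\qquad\text{and}\qquad1-h^2+ahh',$$
respectively. Since $ah'\ge0$, symmetry shows that $\psi_\xi>0$ on $\{t=0,\ \xi>0\}$.

Suppose $\psi_\xi<0$ at a point of $\{\xi>0\}$. The nodal domain of that point lies in $\{\xi>0\}$ and misses $\{t=0\}$. By (4) and symmetry, $\psi_\xi\to0$ at infinity in this domain. Lemma 5 then makes the unbounded field $\psi_\xi$ a multiple of $\psi_t$, which is absurd. So $\psi_\xi\ge0$ on $\{\xi>0\}$, and the strong maximum principle makes the inequality strict.

*Step 2.* Let $\phi\not\equiv0$ be a bounded Jacobi field. It decays by Lemma 3(a). By decomposing it, we may assume that it is even or odd under each reflection.

If some nodal domain of $\phi$ misses a mirror $\{\xi=0\}$, then Step 1 and Lemma 5 show that $\phi$ is a multiple of $\psi_\xi$. Boundedness forces $\xi=t$, and we are done.

Otherwise every nodal domain meets every mirror. Each nodal domain is then invariant under the three reflections, and hence under their product $\iota$. The involution $\iota$ reverses the orientation of $K$, and it acts freely because the origin is not on $K$. Thus $K/\iota$ is a Möbius band.

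Each nodal domain contains a path from some point $z$ to $\iota z$, and this path projects to an orientation-reversing loop. Any two such loops in a Möbius band intersect, since their mod $2$ intersection number is $1$. So $\phi$ has only one nodal domain, and by the strong maximum principle it has no zeros. Now Lemma 5, applied to a nodal domain of $\psi_t$, makes $\psi_t$ a multiple of $\phi$. This is impossible because $\psi_t$ changes sign. ∎

## 4. Gluing

Fix an integer $n$ and a constant $C_0$, and let $\ell$ be large. A *configuration* consists of points $p_i=(s_i,t_i)\in\mathbb R^2$ and signs $\sigma_i=\pm1$, for $1\le i\le n$, such that for $i\ne j$
$$|p_i-p_j|\ge\ell-C_0,\qquad\text{and either }(s_i,\sigma_i)=(s_j,\sigma_j)\text{ or }|s_i-s_j|\ge\ell/2.\tag{5}$$
Put $\delta=G(\ell)$. All estimates below are uniform over configurations as $\ell\to\infty$.

### The approximate surface

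Let $T_i(x,y)=(x+p_i,\sigma_iy)$. The catenoid $T_iK$ is asymptotic to $P$ and to $P_i=T_iP'$. The plane $P_i$ depends only on $(s_i,\sigma_i)$. Thus necks of the same sign on one vertical line join the same two planes, and this is what creates genus.

The projection $(x,y)\mapsto x$ is $1$-Lipschitz and maps $P_i$ into a strip $|s-s_i|\le C$. Distinct planes $P_i$ are therefore at distance at least $\ell/2-2C$ from each other.

Give $P_i$ the Fermi coordinates obtained from those of $P$ by the reflection that exchanges the two ends of $T_iK$. Let $\Pi$ be any of the planes $P,P_1,\dots,P_n$, and let $I(\Pi)$ be the set of $j$ for which $T_jK$ has an end asymptotic to $\Pi$. In the coordinates of $\Pi$, that end is the graph of
$$v_j(x)=\sigma_jv(x-p_j).$$

Write $r_j=|x-p_j|$. Fix a smooth cutoff $\chi(r)$ equal to $0$ for $r\le R+1$ and to $1$ for $r\ge R+2$. The *sheet* over $\Pi$ is the graph of
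$$w_\Pi=\sum_{j\in I(\Pi)}v_j\prod_{i\in I(\Pi)\setminus\{j\}}\chi(r_i)\qquad\text{over }\{r_j\ge R\text{ for all }j\in I(\Pi)\}.$$
Near the circle $r_j=R$ we have $w_\Pi=v_j$. So the sheets and the cores of the catenoids $T_jK$ fit together into a smooth connected surface $M$.

Orient each sheet by increasing $y$. This matches the normal $\sigma_jT_{j*}N$ on the $j$-th core. Accordingly, we transfer functions from $K$ to $T_jK$ by $\phi\mapsto\sigma_j\,\phi\circ T_j^{-1}$.

If there are $k$ distinct planes, then $M$ has $k$ ends and Euler characteristic $k-2n$. Hence
$$\operatorname{genus}(M)=n-k+1.\tag{6}$$

For large $\ell$, an ambient ball of fixed radius meets at most one core, and at most one sheet besides the sheet over $P$. Since $v$ decays, any sequence of configurations with $\ell\to\infty$ and of points $z\in M$ has a subsequence of one of two types:

* **(I)** The point $z$ stays at bounded distance from the $i$-th core, and $T_i^{-1}M\to K$.
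* **(II)** The distance from $z$ to all cores diverges. After isometries taking $z$ to a fixed point, $M$ converges to one vertical plane or to two disjoint ones.

The convergence is smooth, with multiplicity one, on compact subsets of $\mathbb H^2\times\mathbb R$. Consequently, for large $\ell$, the surface $M$ is properly embedded, has uniformly bounded geometry, and has a tubular neighbourhood of uniform width.

We claim that its mean curvature satisfies
$$\|H_M\|_{C^1}\le C\delta.\tag{7}$$
On the cores, $H_M=0$. Where $R\le r_i\le R+2$, the function $w_\Pi$ differs from the solution $v_i$ by $O(\delta)$ in $C^3$. Elsewhere
$$H_M=\mathcal H\Big(\sum v_j\Big)-\sum\mathcal H(v_j).$$
By Taylor's formula and Lemma 4, this expression and its gradient are bounded by $C\sum_{i\ne j}G(r_i)G(r_j)$. Each product is $O(\delta)$, because $2r_ir_j\ge r_i+r_j\ge\ell-C_0$. This proves (7).

### Solving modulo vertical translations of the necks

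Fix a smooth function $Z$ supported in the interior of the core of $K$, odd in $t$, with $\int_KZ\psi_t=1$. Let $Z_i$ be its copy on the $i$-th core, and put
$$Bu=\sum_iZ_i\int_MZ_iu .$$

**Lemma 7.** *For large $\ell$, the operator $L_M+B:C^{2,\alpha}(M)\to C^{0,\alpha}(M)$ has a uniformly bounded inverse.*

*Proof.* By the maximum principle and the Schauder estimates, $\Delta_M-1$ is an isomorphism between these spaces. Our operator differs from it by $(q+1)+B$, which is compact because $q+1$ and its gradient tend to $0$ at infinity. So $L_M+B$ has index zero. By the Schauder estimates again, it suffices to prove
$$\sup|u|\le C\|(L_M+B)u\|_{C^{0,\alpha}}.$$

Suppose instead that along a sequence with $\ell\to\infty$ we have $\sup|u|=1$ and $\|(L_M+B)u\|_{C^{0,\alpha}}\to0$. Choose points $z$ with $|u(z)|\ge\frac12$. Around these points, a subsequence converges to a function $U\not\equiv0$ that is bounded in $C^{2,\alpha}$.

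In case (II), $\Delta U=U$ on $\mathbb R^2$. Comparison with $\varepsilon(\cosh s+\cosh t)$ gives $U=0$, a contradiction.

In case (I), $LU+Z\int ZU=0$ on $K$. Multiplying by the exponentially decaying field $\psi_t$ and integrating by parts gives $\int ZU=0$. So $LU=0$, and $U=c\,\psi_t$ by Proposition 6. Then $c=\int ZU=0$, again a contradiction. ∎

For small $u$, let $M_u$ be the normal graph of $u$ over $M$. Its mean curvature is $H(u)=H_M+L_Mu+Q(u)$, where $Q(0)=0$ and, by bounded geometry,
$$\|Q(u)-Q(u')\|_{C^{0,\alpha}}\le C\big(\|u\|_{C^{2,\alpha}}+\|u'\|_{C^{2,\alpha}}\big)\|u-u'\|_{C^{2,\alpha}}.$$
By (7) and Lemma 7, for large $\ell$ the map $u\mapsto-(L_M+B)^{-1}(H_M+Q(u))$ is a contraction of a ball of small fixed radius in $C^{2,\alpha}(M)$. Its unique fixed point satisfies
$$H(u)+\sum_ic_iZ_i=0,\qquad c_i=\int_MZ_iu,\qquad\|u\|_{C^{2,\alpha}}\le C\delta.\tag{8}$$
We call $c_i$ the *force* on the $i$-th neck. Uniqueness has two consequences.

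*Continuity.* For fixed $\ell$, the forces depend continuously on the configuration. Indeed, when configurations converge, the surfaces $M$ converge smoothly on compact sets. Every subsequential $C^2_{\rm loc}$ limit of the solutions satisfies (8), so it is the solution for the limit configuration.

*Symmetry.* If the configuration is invariant under $t\mapsto-t$, then so is $u$. Since $Z$ is odd, mirror-image necks then have opposite forces, and necks at height $0$ have zero force.

**Lemma 8.** *If $\ell$ is large and all forces vanish, then $M_u$ has the properties in Theorem 1, with $k$ ends and genus $g=n-k+1$.*

*Proof.* By (8), $M_u$ is minimal. It is properly embedded and diffeomorphic to $M$, because $u$ is small compared with the width of the tubular neighbourhood.

Outside a compact set, $M_u$ consists of $k$ graphs of small $C^{2,\alpha}$ norm over exterior domains in the planes $\Pi$. By Lemma 3(b), these graphs decay exponentially with all derivatives. Hence the Gauss curvature is integrable. The Gauss–Bonnet formula gives the total curvature $2\pi(2-2g-k)-2\pi k=-4\pi(g+k-1)$. ∎

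## 5. The forces

Put $\theta_{ij}=(p_i-p_j)/|p_i-p_j|$. Let $\mu_{ij}=2$ if $P_i=P_j$, and let $\mu_{ij}=\sigma_i\sigma_j$ otherwise.

**Proposition 9.** *As $\ell\to\infty$,*
$$c_i=\sum_{j\ne i}\mu_{ij}\,A(\theta_{ij})^2\,\frac{t_i-t_j}{|p_i-p_j|}\,G(|p_i-p_j|)+o(\delta).\tag{9}$$

*Proof.* It suffices to prove this along a subsequence of any sequence of configurations with $\ell\to\infty$. Apply $T_i^{-1}$, so that $M\to K$. By (5) and (8), we may assume that
$$c_i/\delta\to c,\qquad\theta_{ij}\to\theta_j,\qquad G(|p_i-p_j|)/\delta\to\kappa_j,$$
and that $u/\delta\to U$ in $C^2_{\rm loc}(K)$, where $U$ and $\nabla U$ are bounded.

On any fixed compact set, $M$ is obtained from $K$ by changing the graph function $v$ of each end, $\Pi=P$ or $P_i$, to
$$v+\chi\sum_{j\in I(\Pi)\setminus\{i\}}\sigma_i\sigma_j\,v(x+p_i-p_j).$$
By Lemma 4, this equals $v+\delta\chi f_\Pi+o(\delta)$ in $C^\infty_{\rm loc}$, where
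$$f_\Pi=\sum_{j\in I(\Pi)\setminus\{i\}}\sigma_i\sigma_j\,\kappa_jA(\theta_j)\,e^{-\theta_j\cdot x}.$$
Therefore $H_M/\delta\to LF$, where $F$ is the normal component of this variation. That is, $F=\beta\chi f_\Pi$ on each end and $F=0$ on the core. Since $Q(u)=O(\delta^2)$, dividing (8) by $\delta$ and passing to the limit gives
$$L(U+F)+cZ=0\quad\text{on }K.$$

Multiply by $\psi_t$ and apply Green's formula on the part of $K$ bounded by the two circles $r=\rho$. As $\rho\to\infty$, the boundary terms containing $U$ tend to $0$.

In the remaining terms, $f_\Pi$ and its gradient are $O(e^\rho)$, while $\psi_t=-\beta v_t$ and its gradient are $O(e^{-\rho})$. Here $v_t=\partial_tv$. Replacing $\beta$ by $1$, and the induced metric by the Euclidean one, therefore changes these terms by $O(\rho e^{-2\rho})$. We obtain
$$c=\sum_{\Pi=P,\,P_i}\ \lim_{\rho\to\infty}\int_{r=\rho}\big(v_t\,\partial_rf_\Pi-f_\Pi\,\partial_rv_t\big).$$

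Now apply Green's formula on the Euclidean disc, using $\Delta f_\Pi=f_\Pi$ and $(1-\Delta)v=m$. This gives
$$c=\sum_\Pi\int_{\mathbb R^2}f_\Pi\,\partial_tm=-\sum_\Pi\int_{\mathbb R^2}m\,\partial_tf_\Pi=\sum_{j\ne i}\mu_{ij}\,\kappa_j\,A(\theta_j)A(-\theta_j)\;\theta_j\cdot(0,1).$$
In the last step, a neck with $P_j=P_i$ contributes on both ends, while every other neck contributes only on $P$. Since $A$ is even, this proves (9). ∎

## 6. Proofs of the theorems

Put $A_1=A(0,1)$ and $A_2=A(\frac{\sqrt3}2,\frac12)$. Both are positive by Lemma 4. Fix
$$\lambda_*=\log(4A_1^2/A_2^2),\qquad\Lambda>2|\lambda_*|,\qquad C_0=2\Lambda.$$

**Proof of Theorem 1.** For $k=1$, take a vertical plane. Otherwise let $\lambda\in[-\Lambda,\Lambda]^g$. For each $i=1,\dots,g$, take a *triangle* of necks consisting of

* two necks of sign $+$ at $(3i\ell,\pm\ell/2)$;
* one neck of sign $-$ at $(3i\ell+d_i,0)$, where $d_i=\sqrt{(\ell+\lambda_i)^2-\ell^2/4}$.

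Its sides have lengths $\ell$, $\ell+\lambda_i$ and $\ell+\lambda_i$. Add $k-2g-1$ *single necks* of sign $+$ at the points $(3i\ell,0)$, for $g<i\le k-g-1$.

Condition (5) holds for large $\ell$. There are $k$ planes: $P$, two more for each triangle, and one more for each single neck. There are $n=g+k-1$ necks, so the genus is $g$ by (6).

The configuration is symmetric under $t\mapsto-t$. It therefore suffices to make the force $c_i^+$ on the top neck of each triangle vanish. Necks outside that triangle are at distance at least $2\ell$, so they contribute $o(\delta)$ to (9). Since $G(\ell+\lambda_i)/\delta\to e^{-\lambda_i}$, we get
$$c_i^+/\delta=2A_1^2-\tfrac12A_2^2\,e^{-\lambda_i}+o(1),$$
uniformly in $\lambda$.

For large $\ell$, this is negative on the face $\lambda_i=-\Lambda$ and positive on the face $\lambda_i=\Lambda$. The Poincaré–Miranda theorem gives a $\lambda$ for which all forces vanish. (If $g=0$, they vanish by symmetry alone.) Lemma 8 completes the proof. ∎

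**Proof of Theorem 2.** For $g\le3$ this follows from Theorem 1. Otherwise write $g=2J-2+\bar g$, with $J\ge3$ odd.

Take a chain of necks indexed by $-J\le j\le J$. Their heights are determined by $t_{-j}=-t_j$ and
$$t_j-t_{j-1}=\ell/2+\lambda_j,\qquad|\lambda_j|\le\Lambda\qquad(1\le j\le J).$$
For odd $j$, let $(s_j,\sigma_j)=(0,+)$. For even $j$, let $(s_j,\sigma_j)=((-1)^{j/2}\sqrt3\,\ell/2,\,-)$. This chain satisfies (5) for large $\ell$. It has four planes and $2J+1$ necks, so its genus is $2J-2$.

Consecutive necks, and consecutive odd necks, are at distance $\ell+O(1)$. All other pairs are at distance at least $\sqrt3\,\ell-O(1)$. For $j\geq1$, the distance between necks $j-1$ and $j$ is $\ell+\lambda_j/2+o(1)$.

Let $j\mapsto j'$ be the involution of $\{1,\dots,J\}$ that fixes $1$ and exchanges $2i$ with $2i+1$. The summands in (9) are antisymmetric in their two indices. So in $c_j+\dots+c_J$ only the pairs that straddle the interval $(t_{j-1},t_j)$ survive, and
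$$(c_j+\dots+c_J)/\delta=2A_1^2\,e^{-\lambda_j-\lambda_{j'}}-\tfrac12A_2^2\,e^{-\lambda_j/2}+o(1).$$
The leading expression has the sign of $\lambda_*-\lambda_{j'}-\lambda_j/2$. It therefore has opposite signs on the two faces $\lambda_{j'}=\pm\Lambda$.

Now add $\bar g$ triangles, with their own parameters, and $k-4-2\bar g$ single necks, placed as in the previous proof. They are at distance at least $2\ell$ from the chain. The resulting configuration has $k$ planes and genus $g$.

For large $\ell$, the Poincaré–Miranda theorem makes the $J$ partial sums and the $\bar g$ forces $c_i^+$ vanish simultaneously. By symmetry all forces then vanish, and Lemma 8 applies. ∎

## Appendix. Why the necks are at different heights

This remark is not used above. It refers to §§3–4 of the arXiv version of [MMR].

There all necks lie at height $0$. A handle then requires a closed right-angled polygon in $\mathbb H^2$ whose sides alternate between necks, with lengths in a fixed interval $[c,\eta_0]\subset(0,\infty)$, and segments of length at least $D$. The gluing takes $D$ large.

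No such polygon exists for large $D$, whatever the number of sides. Orient the polygon, and attach to each long side the half-plane ahead of its perpendicular bisector. View two consecutive long sides from the neck between them. As $D\to\infty$, the half-plane behind the first bisector and the half-plane ahead of the second shrink to distinct ideal points, uniformly for neck lengths in $[c,\eta_0]$. So each attached half-plane strictly contains the next, and the polygon cannot close.

For the rotationally symmetric $2j$-gons proposed there, with sides $\eta$ and $D$, this is also visible in the identity
$$\sinh(\eta/2)\sinh(D/2)=\cos(\pi/j)<1.$$
Using the flat vertical direction allows long cycles while keeping the catenoid fixed.

## References

[AMPW] W. Ao, M. Musso, F. Pacard, J. Wei, *Solutions without any symmetry for semilinear elliptic problems*, J. Funct. Anal. 270 (2016); arXiv:1401.0271.

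[CM] J. Castro-Infantes, J. M. Manzano, *Genus one minimal $k$-noids and saddle towers in $\mathbb H^2\times\mathbb R$*, J. Inst. Math. Jussieu 22 (2023); arXiv:2001.07028.

[CR] J. Castro-Infantes, M. Rodríguez, *Minimal surfaces in $\mathbb H^2\times\mathbb R$ with finite total curvature and embedded ends*, arXiv:2609.07885.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HNST] L. Hauswirth, B. Nelli, R. Sa Earp, E. Toubiana, *A Schoen theorem for minimal surfaces in $\mathbb H^2\times\mathbb R$*, Adv. Math. 274 (2015); arXiv:1111.0851.

[K] N. Kapouleas, *Complete constant mean curvature surfaces in Euclidean three-space*, Ann. of Math. 131 (1990), 239–330.

[KM] B. Kloeckner, R. Mazzeo, *On the asymptotic behavior of minimal surfaces in $\mathbb H^2\times\mathbb R$*, Indiana Univ. Math. J. 66 (2017); arXiv:1506.02838.

[MMR] F. Martín, R. Mazzeo, M. M. Rodríguez, *Minimal surfaces with positive genus and finite total curvature in $\mathbb H^2\times\mathbb R$*, Geom. Topol. 18 (2014), 141–177; arXiv:1208.5253.

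[MR] F. Morabito, M. M. Rodríguez, *Saddle towers and minimal $k$-noids in $\mathbb H^2\times\mathbb R$*, J. Inst. Math. Jussieu 11 (2012), 333–349.

[P] J. Pyo, *New complete embedded minimal surfaces in $\mathbb H^2\times\mathbb R$*, Ann. Global Anal. Geom. 40 (2011), 167–176.

[R] M. M. Rodríguez, *Minimal surfaces with limit ends in $\mathbb H^2\times\mathbb R$*, J. Reine Angew. Math. 685 (2013); arXiv:1009.3524.

[T] M. Traizet, *An embedded minimal surface with no symmetries*, J. Differential Geom. 60 (2002), 103–153.
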